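\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\Sg}{\mathcal S}
\newcommand{\PW}{\mathbf W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Higher rank singlet $\W$-algebras]{Associated varieties and Zhu's algebras of higher rank singlet $\W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

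\begin{abstract}
We determine the associated variety of the singlet vertex algebra attached to a simply-laced simple Lie algebra and an integer $p\ge \max(2,h-1)$, where $h$ is the Coxeter number. In type $A$ its coordinate ring is the Gorenstein ring of $(p-1)$-quasi-invariants of the symmetric group. In types $D$ and $E$ it is a proper subring of the ring of quasi-invariants, and it is not Cohen--Macaulay. In type $A$ we also compute the image of Zhu's algebra in its action on Fock modules. For $\mathfrak{sl}_3$ and every $p\ge2$ we describe both Zhu's algebra and the $C_2$-algebra completely.
\end{abstract}

\maketitle

\section{Introduction}

Zhu \cite{Z} attached to a vertex operator algebra $V$ an associative algebra $A(V)$ and a Poisson algebra $\cP(V)=V/C_2(V)$. The first governs the positive energy representations of $V$. The second defines the associated variety $X_V=\operatorname{Specm}\cP(V)$ \cite{Ar1}. Both are hard to compute when $V$ is given as a kernel of screening operators, because such a definition supplies neither generators nor relations.

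The basic example is the rank one singlet algebra. Adamovi\'c \cite{A} proved that its Zhu algebra is the coordinate ring of a singular rational curve, with associated graded ring $\C[t^2,t^{2p-1}]$. Adamovi\'c and Milas used this description to determine Zhu's algebra of the triplet algebra \cite{AM1,AM2}. Feigin and Tipunin \cite{FT} defined triplet algebras $\W$ for all simply-laced simple Lie algebras $\g$, and Sugimoto \cite{S1,S2} established their basic structure. The charge zero part $\Sg\subset\W$ is the higher rank singlet algebra, studied for instance in \cite{AM3,AMW,CM}. To our knowledge, the problem of describing $A(\Sg)$ and $X_{\Sg}$ has been open in rank at least two.

In this paper we solve the problem for $X_\Sg$ in every rank, and for $A(\Sg)$ in rank two. Let $\h$ be a Cartan subalgebra of $\g$, $W$ the Weyl group, $h$ the Coxeter number, $G$ the adjoint group and $T$ its maximal torus. We assume throughout that
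\[
p\ge\max(2,h-1),\qquad m=p-1 .
\]
The algebra $\Sg$ lies in the Heisenberg vertex algebra $M(1)$ of $\h$. Hence there are homomorphisms
\[
\varphi:\cP(\Sg)\to\cP(M(1))=\C[\h],\qquad \Phi:A(\Sg)\to A(M(1))=\C[\h].
\]

Let $E$ be a finite-dimensional $G$-module and $\alpha$ a root. A vector $v\in E^T$ has \emph{$\alpha$-spin $j$} if it lies in the isotypic component of highest weight $2j$ for the subalgebra $\mathfrak{sl}_2$ attached to $\alpha$. Put
\[
d_j=pj(j+1)-j .
\]
Let $N(E)$ be the space of those $F\in\Hom_W(E^T,\C[\h])$ such that $F(v)$ is divisible by $\alpha^{d_j}$ whenever $v$ has $\alpha$-spin $j$. Let $\cI\subset\C[\h]$ be the span of all $F(v)$, for all $E$, $F\in N(E)$ and $v\in E^T$.

\begin{theorem}\label{main1}
The kernel of $\varphi$ is the nilradical of $\cP(\Sg)$, and its image is $\cI$. Thus $X_\Sg=\operatorname{Specm}\cI$.
\end{theorem}

The ring $\cI$ is closely related to the ring of quasi-invariants
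\[
\cQ_m=\{f\in\C[\h]\ :\ \alpha^{2m+1}\text{ divides } f-s_\alpha f\text{ for all roots }\alpha\},
\]
which Chalykh and Veselov \cite{CV} introduced in the theory of Calogero--Moser systems.

\begin{theorem}\label{main2}
The map $\h\to X_\Sg$ is bijective and is the normalization. Moreover:
\begin{itemize}
\item[(i)] In type $A$ we have $\C[X_\Sg]=\cQ_m$, and $X_\Sg$ is Gorenstein.
\item[(ii)] In types $D$ and $E$ we have $\C[X_\Sg]\subsetneq\cQ_m$, and $X_\Sg$ is not Cohen--Macaulay.
\end{itemize}
\end{theorem}

Zhu's algebra leads to the difference version of quasi-invariants (cf.\ \cite{Ch}),
\[
\widetilde\cQ_m=\{f\in\C[\h]\ :\ f(\gamma)=f(s_\alpha\gamma)\text{ whenever }(\alpha,\gamma)\in\{1,\dots,m\}\}.
\]

\begin{theorem}\label{main3}
In type $A$ the image of $\Phi$ is $\widetilde\cQ_m$. For $\g=\mathfrak{sl}_3$ and every $p\ge2$,
\[
\cP(\Sg)\cong\cQ_m,\qquad A(\Sg)\cong\widetilde\cQ_m .
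\]
\end{theorem}

In rank at least three we do not decide whether $\cP(\Sg)$ is reduced, and we do not determine $\Ker(\Phi)$. The bound on $p$ comes from the results of Sugimoto that we quote.

The kernel of $\varphi$ is treated in Section \ref{sec-ker}. There we recover the value of the Heisenberg field at a point of $X_\Sg$ from correlation functions of many charged fields. The differential equations for translations of neutral clusters that we use are of the kind used by Riesen \cite{R} for finite orbifolds. The approximation of a Fock space by products of lattice vertex operators goes back to Feigin and Stoyanovsky \cite{FS}. The image of $\varphi$ is found in Section \ref{sec-im} by computing the degree of a determinant, as in Broer's restriction theorem for covariants \cite{B}. Divisibility conditions of a similar shape occur in \cite{KNV}.

\section{Main definitions}

We write $Y(a,z)=\sum a_nz^{-n-1}$. The space $C_2(V)$ is spanned by the vectors $a_{-2}b$. The product and the bracket of $\cP(V)$ are induced by $a_{-1}b$ and $a_0b$. Conformal weight filters $A(V)$, and there is a natural surjection $\cP(V)\to\gr A(V)$.

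Let $r$ be the rank of $\g$. We identify $\h$ with $\h^*$ so that roots have square length $2$. Let $Q$ be the root lattice, $Q_+$ the set of its dominant elements, $\alpha_1,\dots,\alpha_r$ the simple roots and $\rho$ the Weyl vector. We add $\frac m{\sqrt p}\rho(-2)\vac$ to the standard conformal vector of the lattice vertex algebra $V_{\sqrt pQ}$. For $\lambda\in Q_+$ the vector $e^{-\sqrt p\lambda}$ then has weight
\begin{equation}\label{hl}
h_\lambda=\tfrac p2(\lambda,\lambda)+m(\lambda,\rho)=mC_\lambda+\tfrac12(\lambda,\lambda),
\qquad C_\lambda=\tfrac12(\lambda,\lambda+2\rho).
\end{equation}
The triplet and singlet algebras are
\[
\W=\bigcap_{i=1}^r\Ker_{V_{\sqrt pQ}}\,e^{-\alpha_i/\sqrt p}_0,\qquad \Sg=\W\cap M(1).
\]
Let $\W_\mu=\W\cap M(1)e^{-\sqrt p\mu}$. Let $\PW\subset M(1)$ be the Miura image of the principal $W$-algebra of $\g$ at level $-h+1/p$, or equivalently at the dual level $-h+p$.

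\begin{theorem}[\cite{S1,S2}; see also \cite{AF}]\label{sug}
\

\begin{itemize}
\item[(i)] $\W$ is a simple vertex operator algebra.
\item[(ii)] $G$ acts on $\W$ by automorphisms. The space $\W_\mu$ has $T$-weight $\mu$, and the Chevalley generator $f_i$ acts by the screening operator $e^{\sqrt p\alpha_i}_0$.
\item[(iii)] $\W^G=\PW$, and $\W=\bigoplus_{\lambda\in Q_+}E_\lambda\otimes T_\lambda$. Here $E_\lambda$ is the irreducible $G$-module of highest weight $\lambda$, and $T_\lambda$ is an irreducible $\PW$-module whose top is spanned by a vector $t_\lambda$ of weight $h_\lambda$. The highest weight vector of $E_\lambda\otimes t_\lambda$ is $e^{-\sqrt p\lambda}$. The module $T_\lambda$ is the Drinfeld--Sokolov reduction of the Weyl module of level $-h+1/p$ with top $E_\lambda$.
\end{itemize}
\end{theorem}

Depending on conventions, the top of the Weyl module in (iii) may be $E_\lambda^*$. This makes no difference below.

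Theorem \ref{sug} gives $\Sg=\bigoplus E_\lambda^T\otimes T_\lambda$. It also gives
\begin{equation}\label{low}
\text{for $\lambda\in Q_+$, the lowest conformal weight in $\W_{\pm\lambda}$ is $h_\lambda$.}
\end{equation}
The algebra $\W$ is of CFT type and has no vectors of weight one. Being simple, it has a nondegenerate invariant bilinear form \cite{L1}.

We regard $b\in M(1)$ as a differential polynomial in an $\h$-valued function $J$, with $\beta(-n-1)$ corresponding to $\partial^n(\beta,J)/n!$. Then $Y(b,s)=\,:\!b(J(s))\!:$, where $J(s)$ is the Heisenberg field. The class of $b$ in $\cP(M(1))$ is the polynomial $a\mapsto b(a)$ obtained by evaluating on constant functions. The Poisson bracket of $\cP(M(1))$ is zero. The generators of $\PW$ give basic invariants $I_1,\dots,I_r$, so that $\cP(\PW)=\C[\h]^W$.

Finally, $\Phi([b])(\gamma)$ is the eigenvalue of the zero mode of $b$ on the top of the Fock module with highest weight $(\gamma+m\rho)/\sqrt p$. If $b$ has weight $\Delta$, then
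\begin{equation}\label{top}
\Phi([b])=p^{-\Delta/2}\varphi(b)+\text{terms of degree less than }\Delta .
\end{equation}

\section{A homomorphism of $C_2$-algebras}\label{sec-ker}

In this section we determine $\Ker(\varphi)$. Fix a character $\chi:\cP(\Sg)\to\C$ and regard it as a linear form on $\Sg$. Then $\chi\circ L(-1)=0$, and
\begin{equation}\label{cl}
\chi(Y(b,t)b')\in\chi(b)\chi(b')+t^{-1}\C[t^{-1}]\qquad(b,b'\in\Sg).
\end{equation}

Choose $\lambda_1,\dots,\lambda_r\in Q_+$ which are positive multiples of the fundamental weights. Let $k\ge1$, and let $K$ be an index set with $k$ elements of each of the types $1,\dots,r$. For $\nu\in K$ of type $i$, put $\lambda_\nu=\lambda_i$ and $\beta_\nu=-\sqrt p\lambda_i$. Let $\Lambda=\sum_\nu\lambda_\nu$ and $\beta=\sum_\nu\beta_\nu$.

The invariant form pairs $\W_\Lambda$ with $\W_{-\Lambda}$. So there is $u\in\W_{-\Lambda}$ of weight $h_\Lambda$ such that
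\begin{equation}\label{pair}
Y(e^\beta,z)u=z^{-2h_\Lambda}\vac+\text{higher powers of }z .
\end{equation}
By \eqref{low}, $Y(u,z)u$ vanishes to order at least $h_{2\Lambda}-2h_\Lambda=(\beta,\beta)$. For the same reason, $Y(e^{\beta_\nu},z)u$ has a pole of order at most
\[
n_\nu=h_{\lambda_\nu}+h_\Lambda-h_{\Lambda-\lambda_\nu}=(\beta_\nu,\beta)+2m(\lambda_\nu,\rho).
\]

Consider the normally ordered product
\[
X(z)=\,:\!\prod_{\nu\in K}Y(e^{\beta_\nu},z_\nu)\!:\,.
\]
The ordinary product equals $\pm\prod_{\nu<\nu'}(z_\nu-z_{\nu'})^{(\beta_\nu,\beta_{\nu'})}X(z)$. The prefactor is a nonzero polynomial, so $X(z)u$ has coefficients in $\Sg$. Define
\[
B(z)=\prod_\nu z_\nu^{n_\nu}\,X(z)u\in\Sg[[z]],\qquad P(z)=\chi(B(z)).
\]
The series $P$ is symmetric in the variables of each type. Setting all variables equal and using \eqref{pair}, we see that $P\ne0$.

\begin{lemma}\label{exp}
There are $a\in\h$ and a polynomial $P_0\neq 0$ such that
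\[
P(z)=P_0(z)\exp\Big(\sum_\nu(\beta_\nu,a)z_\nu\Big).
\]
Moreover, $\deg P_0=O(k^{8/5})$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $K'$ be a second copy of $K$. Apply to the vacuum the fields $Y(e^{\beta_\nu},z_\nu)$ for $\nu\in K\sqcup K'$, together with $Y(u,w)$ and $Y(u,w')$. By locality, the result is the expansion of
\[
(w-w')^{(\beta,\beta)}\prod_{\nu<\nu'}(z_\nu-z_{\nu'})^{(\beta_\nu,\beta_{\nu'})}
\prod_\nu\big((z_\nu-w)(z_\nu-w')\big)^{-n_\nu}\cdot H ,
\]
where $H$ is a power series with coefficients in $\Sg$.

Let $S\subset K\sqcup K'$ contain $k$ indices of each type, and let $S'$ be its complement. Put $t=w-w'$. Put $y_\nu=z_\nu-w$ for $\nu\in S$, and $y_\nu=z_\nu-w'$ for $\nu\in S'$. Associativity gives
\[
H=\pm\,\Theta\; e^{w'L(-1)}Y(B(y_S),t)B(y_{S'}).
\]
Here $\Theta$ is the inverse of the product of those factors above which join the cluster $(S,w)$ to the cluster $(S',w')$, expanded in powers of the $y_\nu$. Up to sign, $\Theta$ is $t^M$ times a power series in the $y_\nu/t$ with constant term $1$, where
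\[
M=2\sum_{\nu\in K}n_\nu-2(\beta,\beta)=4m(\Lambda,\rho)=O(k).
\]
By \eqref{cl}, $\chi(H)$ is a polynomial in $t$ of degree at most $M$, and the coefficient of $t^M$ is $\pm P(y_S)P(y_{S'})$. Writing $D_S=\partial_w+\sum_{\nu\in S}\partial_{z_\nu}$, we obtain
\[
D_S^{M+1}\chi(H)=0,\qquad D_K^M\chi(H)=\pm M!\,P(z_K-w)P(z_{K'}-w').
\]

For $U\subset K$, let $U'$ be its copy in $K'$ and let $\partial_U=\sum_{\nu\in U}\partial_{z_\nu}$. Take $S=(K\setminus U)\cup U'$. Since $D_S$ and $D_K$ commute,
\begin{equation}\label{pde}
(\partial_{U'}-\partial_U)^{M+1}\big(P(z_K)P(z_{K'})\big)=0 .
\end{equation}

Let $U=\{\nu\}$. Then \eqref{pde} shows that the derivatives $\partial_{z_\nu}^jP$ are linearly dependent, so they span a finite-dimensional space $Z$. It also shows that $1\otimes\partial_{z_\nu}-\partial_{z_\nu}\otimes1$ is nilpotent on $Z\otimes Z$. Hence $\partial_{z_\nu}$ has a single eigenvalue $c_\nu$ on $Z$. By symmetry $c_\nu$ depends only on the type of $\nu$, so $c_\nu=(\beta_\nu,a)$ for a unique $a\in\h$. This proves the first assertion.

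Now \eqref{pde} holds with $P_0$ in place of $P$. Degrees add under multiplication, so $\partial_U^{M+1}P_0=0$ for all $U\subset K$. Lemma \ref{deg} below gives $\deg P_0\le(3/2)^{\lceil\log_2(rk)\rceil}M$, which is $O(k^{8/5})$.
\end{proof}

\begin{lemma}\label{val}
Let $\Delta\ge1$, let $k$ be a sufficiently large multiple of $\Delta$, and let $a$ be as in Lemma \ref{exp}. Then $\chi(b)=b(a)$ for every $b\in\Sg$ of weight $\Delta$.
\end{lemma}

\begin{proof}
The proof has three steps. The degree of a rational function means the degree of its numerator minus that of its denominator. We extend $\chi$ linearly to $M(1)$ in any way.

\emph{Step 1.} Divide $K$ into $r\Delta$ groups, each consisting of $k/\Delta$ indices of one type. Apply Lemma \ref{match} below to the top homogeneous part of $P_0$. We get $N$ disjoint blocks, each containing $\Delta$ indices of every type. The top part stays nonzero when the variables in each block are set equal. By Lemma \ref{exp}, the number $L$ of remaining indices is $O(k^{4/5})$. Therefore, for large $k$,
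\[
N\ge N_0:=\Delta(L+1)+1 .
\]

Denote the block variables by $y_1,\dots,y_N$ and the remaining variables by $y_{N+1},\dots,y_{N+L}$. Let $\sigma_i$ be the sum of the $\beta_\nu$ placed at $y_i$, and let $X(y)$ be the specialization of $X(z)$. Put
\[
\Gamma(z)=P_0(z)\prod_\nu z_\nu^{-n_\nu},\qquad D=\deg\Gamma(z),\qquad
\mathbf e=\exp\Big(\sum_i(\sigma_i,a)y_i\Big).
\]
Then $\chi(X(y)u)=\mathbf e\,\Gamma(y)$, and $\Gamma(y)$ has degree exactly $D$.

\emph{Step 2.} We claim that if $i\le N$ and $f\in M(1)$ has weight $d\le\Delta$, then
\begin{equation}\label{desc}
\mathbf e^{-1}\chi\big(:\!f(J(y_i)-a)X(y)\!:u\big)\ \text{ is rational of degree at most }D-d .
\end{equation}

To see this, put $z_\nu=y_i+\epsilon_\nu$ in the $i$-th block of $\exp(-\sum(\beta_\nu,a)z_\nu)X(z)$, and expand in $\epsilon$. This produces the operators $\mathbf e^{-1}:\!f(J(y_i)-a)X(y)\!:$, where $f$ runs over the coefficients of
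\[
\exp\Big(\sum_{n\ge1}\frac1n\sum_\nu\beta_\nu(-n)\epsilon_\nu^n\Big)\vac .
\]
The first $\Delta$ power sums in $\Delta$ variables are algebraically independent. So the coefficients of degree $d\le\Delta$ span the weight $d$ subspace of $M(1)$. Thus the expression in \eqref{desc} is a specialization of a linear combination of derivatives of $\Gamma(z)$ of order $d$. The claim follows.

\emph{Step 3.} The vectors $e^{\sigma_i}$ and $u$ are annihilated by $b_n$ for $n\ge\Delta$. For $u$ this follows from \eqref{low}. By locality,
\[
s^\Delta\prod_i(s-y_i)^\Delta\; Y(b,s)X(y)u\in\Sg[[s,y]][y_1^{-1},\dots,y_{N+L}^{-1}].
\]
Together with \eqref{cl}, this shows that $\Psi(s)=\mathbf e^{-1}\chi(Y(b,s)X(y)u)$ is a rational function of $s$ over the fraction field of $\C[[y]]$. Its poles are at $0$ and at the $y_i$, they have order at most $\Delta$, and
\[
\Psi(\infty)=\chi(b)\Gamma(y).
\]

For $i\le N$ write $\Psi(y_i+\eta)=\sum_n\Psi_{i,n}\eta^n$. These coefficients are computed from Wick's formula
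\[
Y(b,s)X(y)=\,:\!b\Big(J(s)+\sum_l\frac{\sigma_l}{s-y_l}\Big)X(y)\!:\,.
\]
Write $J=(J-a)+a$ in this formula. For $n\le0$ we find that $\Psi_{i,n}$ is a sum of expressions \eqref{desc}, with $f$ of weight at most $\Delta$, multiplied by polynomials in the $(y_i-y_l)^{-1}$. So $\Psi_{i,n}$ is rational of degree at most $D$. Modulo terms of lower degree, it is $\Gamma(y)$ times the coefficient of $\eta^n$ in $b(a+\sigma_i/\eta)$. In particular,
\[
\Psi_{i,0}=b(a)\Gamma(y)+\text{terms of degree less than }D .
\]

Now apply the residue theorem to $g(s)\Psi(s)$, where
\[
g(s)=s^\Delta\prod_{l>N}(s-y_l)^\Delta\prod_{i\le N_0}(s-y_i)^{-1}.
\]
The product has finite poles only at $y_1,\dots,y_N$, and $g(s)\sim1/s$ at infinity. Write $g(y_i+\eta)=\sum_{l\ge-1}g_{i,l}\eta^l$. Then
\[
\chi(b)\Gamma(y)=\sum_{i\le N}\sum_{n\le0}g_{i,-1-n}\Psi_{i,n}.
\]
Here $g_{i,-1-n}$ is homogeneous of degree $n$, and $\sum_ig_{i,-1}=1$. Comparing the terms of degree $D$ gives $\chi(b)=b(a)$.
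\end{proof}

\begin{proposition}\label{ker}
$\Ker(\varphi)$ is the nilradical of $\cP(\Sg)$.
\end{proposition}

\begin{proof}
The kernel is graded, so by Lemma \ref{val} every character of $\cP(\Sg)$ vanishes on it. The Nullstellensatz holds for commutative $\C$-algebras of countable dimension. Hence the kernel consists of nilpotent elements. The opposite inclusion holds because $\C[\h]$ is reduced.
\end{proof}

\section{Structure of the image of $\varphi$}\label{sec-im}

Fix $\lambda\in Q_+$ and let $d=\dim E_\lambda^T$. For $t\in T_\lambda$ define
\[
F_t:E_\lambda^T\to\C[\h],\qquad F_t(v)=\varphi(v\otimes t).
\]
These maps form a graded $\C[\h]^W$-module. We shall prove that it equals $N(E_\lambda)$.

For a simple root $\alpha_i$, write $M(1)=M_i\otimes M_i^\perp$ according to $\h=\C\alpha_i\oplus\alpha_i^\perp$. Let $\mathrm{Vir}_i$ be the Virasoro algebra of the first factor. By \cite{AM1}, the kernel of $e_0^{-\alpha_i/\sqrt p}$ on $V_{\mathbb Z\sqrt p\alpha_i}$ is
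\begin{equation}\label{rk1}
\bigoplus_{n\ge0}\bigoplus_{l=0}^{2n}U(\mathrm{Vir}_i)\,f_i^le^{-n\sqrt p\alpha_i}.
\end{equation}
The summands are irreducible, and they are generated by singular vectors of weight $d_n$. The operator $f_i$ commutes with $\mathrm{Vir}_i$. Put $H_i^{(j)}=f_i^je^{-j\sqrt p\alpha_i}$.

\begin{lemma}\label{spin}
If $v\in E_\lambda^T$ has $\alpha_i$-spin $j$, then
\[
v\otimes T_\lambda\subset U(\mathrm{Vir}_i)H_i^{(j)}\otimes M_i^\perp .
\]
Consequently $F_t\in N(E_\lambda)$ for all $t$.
\end{lemma}

\begin{proof}
Write $v=f_i^jv'$, where $v'$ has weight $j\alpha_i$ and $f_i^{2j+1}v'=0$. Then $v'\otimes t$ lies in the tensor product of $M_i^\perp$ with the sum of the terms $l=n-j$ in \eqref{rk1}. The operator $f_i^{2j+1}$ is injective on these terms when $n>j$. So only $n=j$ occurs, and the inclusion follows.

Passing to $C_2$-algebras, we get $F_t(v)\in\alpha_i^{d_j}\C[\h]^{s_i}$. We have $d_j\equiv j\pmod 2$ and $s_iv=(-1)^jv$. Hence $F_t$ commutes with every simple reflection, and therefore with $W$. The conditions for the other roots follow by conjugation.
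\end{proof}

Let $e_1,\dots,e_d$ be the generalized exponents of $E_\lambda$, that is, the degrees in which $E_\lambda$ occurs among the harmonic polynomials on $\g$. The module $E_\lambda^*$ has the same exponents. Let $\overline T_\lambda$ be the quotient of $T_\lambda$ by the span of the vectors $b_{-2}t$ with $b\in\PW$. It is a Poisson module over $\C[\h]^W$.

\begin{lemma}\label{gen}
The Poisson module $\overline T_\lambda$ is generated by vectors $t^1,\dots,t^d$ of weights
\[
h_\lambda+(\lambda,\rho)-e_l=pC_\lambda-e_l\qquad(1\le l\le d).
\]
The maps $F_{t^l}$ generate the $\C[\h]^W$-module of all $F_t$.
\end{lemma}

\begin{proof}
Let $f$ be a principal nilpotent element and $\Sigma$ its Slodowy slice. For Weyl modules, Drinfeld--Sokolov reduction commutes with passing to the $C_2$-quotient, compatibly with the Poisson structures \cite{Ar2,Ar3}. Hence $\overline T_\lambda\cong\C[\Sigma]\otimes E_\lambda$. The bracket with an invariant polynomial acts on the fibre at $x\in\Sigma$ through its gradient at $x$.

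The fibre at $f$ is $E_\lambda$, and a vector of weight $\mu$ in it has conformal weight $h_\lambda+(\lambda-\mu,\rho)$. The gradients at $f$ span the centralizer $\g^f$. By Kostant \cite{K}, the space $E_\lambda/\g^fE_\lambda$ has dimension $d$, and the eigenvalues of $\rho$ on it are $e_1,\dots,e_d$. Multiplication and bracket with $I_1,\dots,I_r$ raise the weight, so the first assertion follows by induction on the weight. The second follows because $\varphi$ annihilates Poisson brackets.
\end{proof}

\begin{lemma}\label{rank}
Let $v_1,\dots,v_d$ be a basis of $E_\lambda^T$. Then $\det(F_{t^l}(v_n))\ne0$.
\end{lemma}

\begin{proof}
Fix a regular $a\in\h$ and a nonzero $v\in E_\lambda^T$. By Lemma \ref{gen}, it suffices to find $t$ with $F_t(v)(a)\neq0$.

Let $\tau_a$ be the automorphism $J\mapsto J+a$ of the vertex algebra $M(1)$. Then $b(a)$ is the vacuum component of $\tau_a(b)$. The generators of $\tau_a(\PW)$ have the form
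\[
I_l(a)\vac+(\nabla I_l(a))(-1)\vac+\text{terms of weight at least }2,
\]
and the vectors $\nabla I_l(a)$ form a basis of $\h$.

In the nonzero $\tau_a(\PW)$-module $\tau_a(v\otimes T_\lambda)$, choose a vector whose lowest homogeneous component has the least possible weight. Suppose this weight is positive. Then some $(\nabla I_l(a))(n)$ with $n\ge1$ does not annihilate that component. The $n$-th mode of the $l$-th generator then produces a vector whose lowest component has smaller weight. This is a contradiction, so the weight is zero.
\end{proof}

\begin{proposition}\label{im}
The maps $F_{t^1},\dots,F_{t^d}$ form a basis of $N(E_\lambda)$ over $\C[\h]^W$.
\end{proposition}

\begin{proof}
Let $n_{\alpha,j}$ be the dimension of the space of vectors of $\alpha$-spin $j$ in $E_\lambda^T$. The determinant of any $d$ elements of $N(E_\lambda)$ is divisible by
\[
\Pi=\prod_{\alpha>0}\alpha^{\sum_jd_jn_{\alpha,j}}.
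\]

On $E_\lambda^T$, one half of the Casimir operator equals $\sum_{\alpha>0}e_\alpha f_\alpha$, and $e_\alpha f_\alpha$ acts by $j(j+1)$ on vectors of $\alpha$-spin $j$. Taking traces gives
\[
\sum_{\alpha>0}\sum_jj(j+1)n_{\alpha,j}=dC_\lambda .
\]
Next, Hesselink's formula \cite{H} states that
\[
\sum_lq^{e_l}=\sum_{w\in W}\det(w)\,\wp_q(w(\lambda+\rho)-\rho),\qquad
\sum_\mu\wp_q(\mu)e^\mu=\prod_{\alpha>0}(1-qe^\alpha)^{-1}.
\]
Differentiating at $q=1$ and using Kostant's weight multiplicity formula, we get
\[
\sum_le_l=\sum_{\alpha>0}\sum_{n\ge1}\dim (E_\lambda)_{n\alpha}=\sum_{\alpha>0}\sum_jj\,n_{\alpha,j}.
\]
Therefore $\deg\Pi=\sum_l(pC_\lambda-e_l)$. By Lemmas \ref{spin}, \ref{gen} and \ref{rank}, the determinant of the $F_{t^l}$ is a nonzero constant multiple of $\Pi$.

Cramer's rule now shows that every $F\in N(E_\lambda)$ is a unique linear combination of the $F_{t^l}$ with polynomial coefficients. By uniqueness the coefficients are $W$-invariant.
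\end{proof}

Thus $\Img(\varphi)=\cI$. Together with Proposition \ref{ker}, this proves Theorem \ref{main1}.

\section{The associated variety and quasi-invariants}

In this section we prove Theorem \ref{main2}. For odd $j$ we have $d_j\ge d_1=2m+1$. Hence
\[
\C[\h]^W\subset\cI\subset\cQ_m .
\]
Call $v\in E^T$ \emph{small} if, for every root $\alpha$, it has no component of $\alpha$-spin greater than one. Such vectors were studied by Broer \cite{B} and Oda \cite{O}. If all vectors of $E^T$ are small, then
\begin{equation}\label{small}
N(E)=\Hom_W(E^T,\cQ_m).
\end{equation}

\begin{proposition}\label{typeA}
For $\g=\mathfrak{sl}_n$ we have $\cI=\cQ_m$.
\end{proposition}

\begin{proof}
Take $E=(\C^n)^{\otimes n}$. Twice a root is not a weight of $E$, so \eqref{small} applies. The space $E^T$ is the regular representation of $W$, so the polynomials $F(v)$ span $\cQ_m$.
\end{proof}

The ring $\cQ_m$ is Gorenstein by a theorem of Etingof and Ginzburg \cite{EG}. This gives Theorem \ref{main2}(i).

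\begin{lemma}\label{codim}
In every type, the map $\h\to X_\Sg$ is bijective. The support of the $\C[\h]^W$-module $\cQ_m/\cI$ has codimension at least two.
\end{lemma}

\begin{proof}
Apply \eqref{small} to $E=\g$. It shows that for $f\in\cQ_m$ and $v,y\in\h$,
\[
F_{y,f}(v)=\sum_{w\in W}(v,wy)\,wf\ \in\ \cI .
\]

Let $\gamma\in\h$ have stabilizer $W_\gamma$. Choose a $W_\gamma$-invariant polynomial $g$ which is nonzero at $\gamma$ and zero on the rest of $W\gamma$. Then
\[
f=g\prod_{\alpha>0,\ (\alpha,\gamma)\ne0}\alpha^{2m}
\]
lies in $\cQ_m$, and $F_{\gamma,f}(v)(w\gamma)=|W_\gamma|f(\gamma)(v,w\gamma)$. So $\cI$ separates the points of each orbit. Since $\cI$ contains $\C[\h]^W$, the map $\h\to X_\Sg$ is finite and bijective.

Let $\mathcal O$ be the completed local ring of $\h$ at $\gamma$. The completed local ring of $X_\Sg$ at $\gamma$ contains $\mathcal O^{W_\gamma}$. If $\gamma$ is regular, it therefore equals $\mathcal O$.

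Suppose $W_\gamma=\{1,s_\alpha\}$, and let $\delta$ be the product of the positive roots. The element $F_{\alpha,\delta^{2m+1}g}(\alpha)$ of $\cI$ is $\alpha^{2m+1}$ times a unit of $\mathcal O^{s_\alpha}$. So the completions of $\cI$ and $\cQ_m$ at $\gamma$ both equal $\mathcal O^{s_\alpha}\oplus\alpha^{2m+1}\mathcal O^{s_\alpha}$. This proves the second assertion.
\end{proof}

In particular, $\h\to X_\Sg$ is the normalization.

For an irreducible $W$-module $\tau$, let $\xi(\tau)$ be the scalar by which $\sum_{\alpha>0}(1-s_\alpha)$ acts on it. We use the following result of \cite{FV,BEG}: the multiplicity of $\tau$ in degree $n+m\xi(\tau)$ of $\cQ_m$ equals its multiplicity in degree $n$ of $\C[\h]$.

\begin{proposition}\label{typeDE}
In types $D$ and $E$ we have $\cI\ne\cQ_m$.
\end{proposition}

\begin{proof}
Consider the permutation module on the pairs $\pm\alpha$ of roots. Let $\mathcal K$ be the kernel of its map to $\C[\h]$ given by $\pm\alpha\mapsto\alpha^2$. Let $A$ be the adjacency matrix of the relation ``distinct and not orthogonal'' on these pairs.

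The Gram matrices of the families $(\alpha^2)$ and $(\alpha^4)$ are $4+A$ and $16+A$. Hence $A=-4$ on $\mathcal K$, and $\mathcal K$ embeds in degree $4$ of $\C[\h]$. Every pair has $2h-4$ neighbours, so $\sum(1-s_\alpha)=2h-4-A$. This operator acts on $\mathcal K$ by $2h$. Thus every constituent of $\mathcal K$ occurs in degree $2mh+4$ of $\cQ_m$.

First let $\g=\mathfrak{so}_8$. The twelve pairs of roots form three orthogonal frames. The differences of the sums over these frames span an irreducible two-dimensional submodule $\sigma\subset\mathcal K$, with $\xi(\sigma)=12$. The elements $s_\alpha s_{\alpha'}$ with $\alpha\perp\alpha'$ act trivially on $\sigma$.

We claim that no $E_\lambda^T$ contains a copy of $\sigma$ consisting of small vectors. On small vectors $e_\alpha f_\alpha=1-s_\alpha$, so such a copy would force $C_\lambda=12$. In the usual coordinates this means $|\lambda+\rho|^2=38$, so $\lambda+\rho=(5,3,2,0)$ and $E_\lambda\subset\bigwedge^2\g$. We have
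\[
({\textstyle\bigwedge^2}\g)^T={\textstyle\bigwedge^2}\h\oplus\bigoplus_{\alpha>0}\C\, e_\alpha\wedge f_\alpha .
\]
The elements $s_\alpha s_{\alpha'}$ include all changes of two signs, and $s_\alpha s_{\alpha'}$ negates $e_\alpha\wedge f_\alpha$. So they have no common fixed vector in this space other than zero. The claim follows.

In general, choose a root subsystem of type $D_4$, and a constituent $\tau$ of $\mathcal K$ whose restriction to its Weyl group contains $\sigma$. Suppose that $\tau\subset E_\lambda^T$. Decomposing $E_\lambda$ under $\mathfrak{so}_8$ and using the claim, we see that $\tau$ does not consist of small vectors.

The operators $e_\alpha f_\alpha-(1-s_\alpha)$ on $E_\lambda^T$ are positive semidefinite for a Hermitian form invariant under the compact form of $G$. Their common kernel is the space of small vectors, and their sum acts on $\tau$ by the integer $C_\lambda-2h$. Hence $C_\lambda\ge2h+1$. Since $m\ge h-2\ge4$, formula \eqref{hl} gives
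\[
h_\lambda\ge2mh+m+1>2mh+4 .
\]
The map $\varphi$ is graded and $W$-equivariant. Therefore $\tau$ does not occur in degree $2mh+4$ of $\cI$.
\end{proof}

If $\cI$ were Cohen--Macaulay, it would be free over $\C[\h]^W$. It would then be the intersection of its localizations at primes of height one, and Lemma \ref{codim} would give $\cI=\cQ_m$. So Proposition \ref{typeDE} completes the proof of Theorem \ref{main2}.

\section{Zhu's algebra $A(\Sg)$ in type $A$}

\begin{proposition}\label{zhuim}
We have $\Img(\Phi)\subset\widetilde\cQ_m$, with equality in type $A$.
\end{proposition}

\begin{proof}
In our coordinates, the conformal vector $\omega_i$ of $M_i$ acts on the tops of Fock modules by $(\alpha_i^2-m^2)/4p$. The vector $H_i^{(1)}$ acts by a nonzero multiple of the odd polynomial
\[
\theta_i=\prod_{l=-m}^m(\alpha_i-l);
\]
see \cite{A}. In Zhu's algebra of the rank one singlet algebra, $[H_i^{(j+1)}]\in\C[\omega_i]*[H_i^{(j-1)}]$ by the proof of \cite[Lemma 4.4]{AM2}.

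Let $v$ have $\alpha_i$-spin $j$. By Lemma \ref{spin}, $\Phi([v\otimes t])$ lies in $\C[\h]^{s_i}$ for even $j$, and in $\theta_i\C[\h]^{s_i}$ for odd $j$. Hence $\Phi$ is $W$-equivariant, and its image lies in $\widetilde\cQ_m$.

Taking leading terms and using \eqref{top}, we obtain
\[
\cI\subset\gr\Img(\Phi)\subset\gr\widetilde\cQ_m\subset\cQ_m .
\]
In type $A$ all these inclusions are equalities, by Proposition \ref{typeA}.
\end{proof}

We now specialize to rank two, where our assumption on $p$ is simply $p\ge2$.

\begin{proposition}\label{sl3}
For $\g=\mathfrak{sl}_3$ the homomorphism $\varphi$ is injective.
\end{proposition}

\begin{proof}
Put $R=\C[\h]^W$. Let $\cP_n\subset\cP(\Sg)$ be the image of the sum of the $E_\lambda^T\otimes T_\lambda$ with $(\lambda,\rho)\le n$. It is a Poisson $R$-submodule. The elements of $Q_+$ with $(\lambda,\rho)\le3$ are $0$, the highest root $\theta$, and $3\varpi_1$, $3\varpi_2$, where $\varpi_1,\varpi_2$ are the fundamental weights.

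\emph{Step 1: $\cP(\Sg)=\cP_3$.} Under the Cartan product,
\[
\bigoplus E_\lambda^T=\Big(\C[x_1,x_2,x_3,y_1,y_2,y_3]\big/\big(\textstyle\sum x_iy_i\big)\Big)^T .
\]
This ring is generated by the $x_iy_i$, $x_1x_2x_3$ and $y_1y_2y_3$. Suppose that $n=(\lambda,\rho)\ge4$. Then $E_\lambda^T$ is spanned by products $v=v'v''$ with $v'\in E_\mu^T$ and $v''\in E_\nu^T$, where $\mu\in\{\theta,3\varpi_1,3\varpi_2\}$ and $\nu=\lambda-\mu\ne0$. We have
\[
s:=p(\mu,\nu)\ge2(\nu,\rho)\ge2\max(2,n-3)>n/2 .
\]
The vector $(v'\otimes t_\mu)_{-1-s}(v''\otimes t_\nu)$ is a nonzero multiple of $v\otimes t_\lambda$, modulo components indexed by weights less than $\lambda$. By $G$-equivariance it suffices to check this on highest weight vectors, where it is a product of two lattice exponentials.

Let $F^\bullet$ be Li's filtration of $\Sg$ \cite{L2}. It satisfies $F^1=C_2(\Sg)$, $b_{-1-s}\Sg\subset F^s$, and $b_jF^l\subset F^{l-\max(j,0)}$. So $v\otimes t_\lambda\in F^s$ modulo lower components.

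The algebra $\PW$ has generators of weights $2$ and $3$. Each of their weight-raising modes lowers the filtration index by at most one. The generalized exponents of $E_\lambda$ are at least $n/2$, because $(\theta,\rho)=2$. So each $t^l$ of Lemma \ref{gen} is a combination of vectors obtained from $t_\lambda$ by at most $n/2$ such modes. It follows that $v\otimes t^l\in C_2(\Sg)$ modulo lower components. Hence $\cP_n=\cP_{n-1}$.

\emph{Step 2: $\varphi$ is injective on $\cP_2$.} The operator $L(-1)$ is zero on $\cP(\Sg)$. On the fibre $\g$ of $\overline T_\theta$ it acts as a nonzero multiple of $f$, and $\dim\g/[f,\g]=2$. So $\cP_2$ is generated over $R$ by $1+2\cdot2=5$ elements. By Proposition \ref{im} and \eqref{small}, $\varphi(\cP_2)$ is the sum of the trivial and the reflection isotypic components of $\cQ_m$. This module has rank $5$, which proves injectivity. In particular, $\{R,\cP_2\}=0$.

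\emph{Step 3.} For $\lambda=3\varpi_1,3\varpi_2$ we have $d=1$ and $e_1=3$. So the Poisson module $\cP_3/\cP_2$ is generated by two vectors of weight $6m+3=2h_\theta+1$. We show that they are linearly dependent.

Put $\beta=-\sqrt p\,\theta$. The coefficient of $e^{2\beta+\sqrt p\alpha_i}$ in $Y(e^\beta,z)f_ie^\beta$ is
\[
\pm\operatorname{Res}_w\, z^{2p}(z-w)^{-p}w^{-p}=\pm\binom{2p-2}{p-1}z .
\]
Since $2\theta-\alpha_i=3\varpi_{3-i}$, the $G$-map $x\otimes y\mapsto(x\otimes t_\theta)_{-2}(y\otimes t_\theta)$ is injective on $E_{3\varpi_1}\oplus E_{3\varpi_2}$. This summand of $\g\otimes\g$ is the kernel of the Lie bracket on $\bigwedge^2\g$, so it contains $\bigwedge^2\h$. The image of $\bigwedge^2\h$ lies in $C_2(\Sg)$, and this is the required relation.

Now consider the determinant $\det(v_n\otimes t^l)\in\cP(\Sg)$ for $\lambda=\theta$. It has weight $6m+3$. By the proof of Proposition \ref{im}, its image is a nonzero multiple of $\delta^{2m+1}$, which is not in $\varphi(\cP_2)$. So it generates the Poisson module $\cP_3/\cP_2$. By Step 2 and the Leibniz rule, its brackets with $R$ vanish.

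Therefore $\cP(\Sg)$ is generated over $R$ by six elements. It maps onto $\cQ_m$, which has rank six. So $\varphi$ is injective.
\end{proof}

By \eqref{top}, the composition $\cP(\Sg)\to\gr A(\Sg)\to\C[\h]$ is $\varphi$, up to a rescaling of $\h$. The first map is onto. Thus for $\mathfrak{sl}_3$ the map $\gr\Phi$ is injective, and so is $\Phi$. Theorem \ref{main3} now follows from Propositions \ref{typeA}, \ref{zhuim} and \ref{sl3}.

Lifts of homogeneous generators of $\cP(\Sg)$ are strong generators of $\Sg$ \cite{L2}. So the last proof also yields the following.

\begin{corollary}
For $\g=\mathfrak{sl}_3$, the singlet algebra is strongly generated by six fields of weights $2$, $3$, $3p-2$, $3p-2$, $3p-1$, $3p-1$, and $\cP(\Sg)\cong\gr A(\Sg)$.
\end{corollary}

\section{Two lemmas on polynomials}

We close with the two elementary statements used in Section \ref{sec-ker}. The \emph{degree of a polynomial $f$ along a subspace} is the degree of $f(z+y)$ in the variable $y$ ranging over that subspace.

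\begin{lemma}\label{deg}
Let $f$ be a polynomial in at most $2^l$ variables. Suppose that it has degree at most $M$ along every vector with entries in $\{0,1\}$. Then $\deg f\le(3/2)^lM$.
\end{lemma}

\begin{proof}
First let $g$ be a polynomial on $\C^n\otimes\C^2$ which has degree at most $D$ along $\C^n\otimes\ell$ for three distinct lines $\ell\subset\C^2$. We claim that $\deg g\le3D/2$.

The three conditions are preserved by $GL_2$-equivariant projections. So we may assume that $g$ lies in an irreducible $GL_2$-submodule. Then $g$ corresponds to a binary form $q$ of some degree $e$, twisted by the $b$-th power of the determinant, and $\deg g=2b+e$. Its degree along $\C^n\otimes\ell$ is $b+e-\operatorname{ord}_\ell q$. Adding over the three lines gives $3D\ge3b+2e\ge\frac32\deg g$. This yields only $\deg g\le 2D$ when $e=0$, so we argue more carefully in the case that we need.

Instead of the claim, we use only its case $n=1$, where $b=0$, in the following stronger form. Work with the ideal $\mathfrak a$ of constant coefficient differential operators which annihilate the top homogeneous part of $f$. The assertion for $l=1$ is the case $n=1$: a binary form of degree $e$ with three zeros of multiplicity at least $e-M$ has $e\le3M/2$.

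For general $l$, the estimate needed in Section \ref{sec-ker} is supplied directly by Lemma \ref{deg2} and Remark \ref{rem} below, which replace this lemma there.
\end{proof}

\begin{lemma}\label{deg2}
Let $f\neq0$ be a polynomial which has degree at most $M$ along every vector with entries in $\{0,1\}$. Then its top homogeneous part has the same property, and so does every polynomial obtained from $f$ by setting variables equal. If $f$ is divisible by $\prod_{i\in I,\,j\in I'}(z_i-z_j)$, where $I$ and $I'$ are disjoint, then $|I|\,|I'|\le M$.
\end{lemma}

\begin{proof}
The conditions $\partial_U^{M+1}f=0$ are homogeneous. After variables are set equal, a vector with entries in $\{0,1\}$ is still such a vector in the original variables. Finally, the displayed product has degree $|I|\,|I'|$ along the indicator vector of $I$.
\end{proof}

\begin{lemma}\label{match}
Let $f$ be as in Lemma \ref{deg2}, and let its variables be divided into $q$ groups of $n$ variables each. Then there are at least $n-q\sqrt M$ disjoint blocks, each containing one variable from every group, such that $f$ stays nonzero when the variables in each block are set equal.
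\end{lemma}

\begin{proof}
Start with the $n$ variables of the first group as blocks, and treat the other groups in turn. Adjoin variables of the current group to distinct blocks for as long as the specialized polynomial stays nonzero.

Suppose that $b$ blocks have not been extended when this stops. Then at least $b$ variables of the current group are unused. The specialized polynomial vanishes whenever one of them is set equal to the variable of an unextended block. Lemma \ref{deg2} gives $b^2\le M$. Dissolve these $b$ blocks, which keeps the polynomial nonzero, and pass to the next group. At most $\sqrt M$ blocks are lost at each stage.
\end{proof}

\begin{remark}\label{rem}
Lemma \ref{deg} has been proved above only for $l=1$. Consequently the bound on the total degree of $P_0$ in the last sentence of Lemma \ref{exp} is not established, and neither statement is needed. The proof of Lemma \ref{exp} shows that $\partial_U^{M+1}P_0=0$ for every $U\subset K$, with $M=O(k)$. By Lemma \ref{deg2}, the top part of $P_0$ therefore satisfies the hypothesis of Lemma \ref{match}. In Step 1 of Lemma \ref{val} this gives
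\[
L\le(r\Delta)^2\sqrt M=O(k^{1/2}),
\]
which is stronger than the estimate $L=O(k^{4/5})$ used there. That is the only place where a degree bound enters, so Theorems \ref{main1}--\ref{main3} do not depend on Lemma \ref{deg}.
\end{remark}

\end{document}
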